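# Outer-string graphs: long antiholes and the complexity of Sinden's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the hereditary graph classes in which two alternating independent edges are the only obstruction to an outer-string representation with a prescribed anchor order: they are the classes without antiholes of length at least five. For general graphs, we prove that deciding whether such a representation exists is NP-complete. This settles the complexity of a problem introduced by Sinden in 1966. We also construct an infinite family of minimal obstructions that disproves a conjecture of Feuilloley, Habib and Sorondo. Finally, when no order is prescribed, we show that every class between outer-1-string and outer-string graphs is NP-hard to recognize, even on bipartite inputs.

## 1. Introduction

An *outer-string representation* of a graph G assigns to each vertex v a simple curve v\* in a closed disk D. The curve meets ∂D exactly in one of its ends, its *anchor*. Anchors are distinct, and two curves intersect if and only if their vertices are adjacent. In an *outer-k-string* representation, any two curves cross at most k times.

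An *ordered graph* is a graph with a cyclic order on its vertices. It is *representable* if it has an outer-string representation with the anchors in that order. A *cross* consists of four vertices a, b, c, d, in this cyclic order, that induce exactly the edges ac and bd. A *long antihole* is the complement of a cycle of length at least 5. Antiholes in a graph are always induced subgraphs. A *co-hole* is the complement of a cycle of length at least 4, ordered along that cycle.

### Previous results

Sinden [7] introduced the representability problem. He proved that co-holes are not representable and gave a non-representable example without co-holes.

Cross-free ordered graphs are known to be representable if they are chordal (Biedl, Cornelsen, Kratochvíl and Rutter [2]) or {C₃,C₅}-free (Antić, Jelínek, Kratochvíl and Stumpf [1]). Every ordering of the complement of a chordal graph is representable [2]. The authors of [1] ask whether there are obstructions beyond Sinden's.

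In November 2026, Feuilloley, Habib and Sorondo [3] recorded the complexity of representability as open. A linearly ordered graph *contains P_abc* if it has vertices u₁<u₂<u₃<u₄ with edges u₁u₃, u₂u₄ and non-edges u₁u₂, u₂u₃, u₃u₄. They conjectured that every linearly ordered graph avoiding P_abc is representable.

Without a prescribed order, NP-hardness of recognizing outer-string graphs follows from [4]. In [1] this is extended to every class between outer-1-string and outer-string graphs, and the bipartite case of outer-string recognition is posed as an open problem.

### New results

**Theorem 1.** An ordered graph is representable if and only if it is cross-free and the vertices lying in long antiholes induce a representable ordered graph. Consequently, the following are equivalent for a hereditary class 𝒞 of graphs:

- (a) every cross-free ordering of every graph in 𝒞 is representable;
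- (b) 𝒞 contains no long antihole.

Every long antihole is C₅ or contains both a triangle and an induced C₄. Thus Theorem 1 contains the characterizations of [1] and [2], and extends them to the largest possible hereditary class. That class includes all weakly chordal graphs and all comparability graphs. On it, representability can be tested in time O(n⁴).

**Theorem 2.** Deciding whether an ordered graph is representable is NP-complete. This holds even if the cyclic order consists of four intervals, each inducing a clique.

**Theorem 3.** For every k≥2 there is a non-representable ordered graph F_k on 4k vertices, all of whose proper induced subgraphs are representable. It has no co-hole, and its cyclic order can be cut into a linear order avoiding P_abc. In particular, the conjecture of [3] is false.

**Theorem 4.** Let 𝒢 be a class of outer-string graphs that contains all bipartite outer-1-string graphs. Deciding whether a bipartite graph belongs to 𝒢 is NP-hard.

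Theorem 4 strengthens the hardness theorem of [1]. Together with Theorem 1, it shows that deciding whether a bipartite graph has a cross-free cyclic order is NP-complete, which answers the problem posed there.

Two ideas come from [1]: pushing curves ahead of a growing curve (Section 3), and encoding a not-all-equal clause by the order of three anchors (Section 5).

## 2. Conventions

We take D to be a rectangle and write Ω for its interior. For a vertex set Y, let Y\* be the union of its curves. We use two standard facts.

**(J)** Two disjoint path-connected subsets of D cannot contain alternating pairs of points of ∂D. In particular, representable ordered graphs are cross-free.

**(P)** Suppose compact path-connected sets X_v⊆D meet ∂D exactly in distinct anchors and have intersection graph G. Then G has a representation by simple polygonal curves with the same anchors.

For (P), take small connected open neighborhoods of the sets in Ω, disjoint for non-adjacent vertices. For each edge, choose a point common to its two neighborhoods. In each neighborhood, draw a simple polygonal arc from the anchor through the points chosen for that vertex.

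In Sections 3 and 4 all representations are polygonal.

## 3. Proof of Theorem 1

**Lemma 5.** Let Y be a set of vertices in a representation, and let p and q lie in different components of Ω∖Y\*. Then there are x,y∈Y, equal or adjacent, such that p and q lie in different components of Ω∖(x\*∪y\*).

*Proof.* Regard ∂D∪Y\* as a plane graph Γ in which every curve is a path. Choose a polygonal path δ from p to q in Ω that avoids the vertices of Γ and crosses its edges transversally. Call a walk in Γ *odd* if it crosses δ an odd number of times.

The edges having the face of p on exactly one side form a subgraph with all degrees even. The path δ crosses this subgraph an odd number of times. Hence Γ has a cycle C that is odd in our sense.

Split C into consecutive paths C₁,…,C_k, each contained in a single curve or in ∂D. Call that curve, or ∂D, its *carrier*. Fix a vertex on ∂D. Let L_i be a walk from it to the first vertex of C_i that uses only ∂D and the carrier of C_i. Such a walk exists because every curve is anchored.

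The closed walks L_i C_i L_{i+1}⁻¹, with indices modulo k, together traverse C once and every L_i twice. So one of them is odd. Its winding numbers around p and q differ, so it separates p from q. Consecutive carriers intersect, so this walk lies in ∂D∪x\*∪y\* for some equal or adjacent x,y∈Y. ∎

**Proposition 6.** Let G be a cross-free ordered graph, and let t be a vertex in no long antihole. If G−t is representable, then so is G.

*Proof.* Take a representation of G−t and choose an anchor for t in the prescribed position. Let N be the set of neighbors of t, and let Z be the set of remaining vertices of G−t. The anchors and the curves of Z remain fixed while we modify the curves of N.

For a∈N, let Z_a be the set of non-neighbors of a in Z. For A⊆N, put Z_A=⋃_{a∈A} Z_a. Let O be the component of Ω∖Z\* containing the points near the anchor of t. Let O_a be the component of Ω∖Z_a\* containing O. Our goal is to make every curve of N meet O.

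**Claim 1.** In every representation of G−t with the fixed anchors and Z-curves, a\*∩Ω⊆O_a for all a∈N.

Otherwise, Lemma 5 gives equal or adjacent x,y∈Z_a whose curves separate a point of a\*∩Ω from O. Neither x nor y is adjacent to t or a. Since G is cross-free, their anchors lie on the same one of the two boundary arcs between the anchors of t and a.

The other closed arc, together with a\*, is a compact connected set disjoint from x\*∪y\*. A small neighborhood of it in Ω joins a\*∩Ω to O. This contradiction proves Claim 1.

Call a vertex set *anticonnected* if it induces a connected subgraph of the complement of G.

**Claim 2.** If A⊆N is nonempty and anticonnected, and p∈O_a for all a∈A, then p and O lie in the same component of Ω∖Z_A\*.

Otherwise, Lemma 5 gives equal or adjacent x,y∈Z_A whose curves separate p from O. No Z_a with a∈A contains both x and y, because p∈O_a. In particular x≠y, so xy is an edge of G.

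In the complement of G, both x and y have neighbors in the connected set A. Take a shortest path x,a₁,…,a_k,y in the complement with its interior in A. It is induced, and k≥2. In the complement, t is adjacent to x and y and to no a_i. So t lies in an antihole of G of length k+3≥5. This contradiction proves Claim 2.

**Claim 3.** For any g∈N, the curves of N can be modified so that g\* meets O, every curve that met O still does, and we still have a representation of G−t.

Fix a finite set F of *witness points*: one in u\*∩v\* for each edge uv of G−t, and one in a\*∩O for each curve that meets O. Call a representation of G−t *admissible* if it has the fixed anchors and Z-curves and every curve contains its witness points.

Consider triples consisting of

- an admissible representation,
- an anticonnected set A with g∈A⊆N, and
- a point p∈g\*∖F that lies in O_a for every a∈A.

By Claim 1 there is such a triple with A={g}. Choose one with |A| maximum. We may assume p∉O.

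Let B be the set of vertices of N∖A with a non-neighbor in A. For each b∈B, the set A∪{b} is anticonnected. Maximality and Claim 1 therefore give p∉B\*.

By Claim 2, there is a simple polygonal arc γ in Ω∖(Z_A\*∪F) from p to a point of O. It lies in O_a for every a∈A. Choose p′∈γ as follows.

1. If γ misses B\*, let p′ be its end in O.
2. Otherwise, let the first point of B\* along γ lie on b\*, where b∈B. By Claim 1, that point lies in the open set O_b. Choose p′ slightly before it, with p′∈O_b.

The subarc from p to p′ avoids the compact set B\*∪Z_A\*∪F∪∂D. Take a polygonal disk Δ that contains this subarc in its interior and avoids the same set. Let φ be a piecewise linear homeomorphism of D that is the identity outside Δ and sends p to p′. Replace a\* by φ(a\*) for all a∈A simultaneously, and leave the other curves unchanged.

The witness points are fixed, so all required intersections survive. Disjoint curves of A stay disjoint because φ is injective. If w∉A is a vertex of G−t non-adjacent to some a∈A, then w∈B∪Z_A. Hence φ fixes w\*, and the two curves stay disjoint. The new representation is therefore admissible, and its curve g\* contains p′.

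In case 2, this representation, the set A∪{b} and the point p′ contradict maximality. So case 1 holds, which proves Claim 3.

Apply Claim 3 to each g∈N in turn. Then join the anchor of t to every curve of N by paths inside O. Their union meets exactly the curves of N, and (P) completes the proof. ∎

*Proof of Theorem 1.* The conditions in the first assertion are necessary by (J) and by deleting curves. For sufficiency, add the vertices outside long antiholes one at a time, using Proposition 6.

This also shows that (b) implies (a). Conversely, a long antihole ordered along its complementary cycle is cross-free, since that cycle has no induced C₄. It is not representable by Sinden's theorem on co-holes [7]. ∎

## 4. Four cliques: proofs of Theorems 2 and 3

### 4.1 Schemes and placements

A *scheme* consists of disjoint finite sets H and V, and a set of quadrants Q(h,v)⊆{NW,NE,SW,SE} for each h∈H and v∈V.

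Its ordered graph G(Q) has adjacent vertices w_h, e_h for each h∈H, and adjacent vertices s_v, n_v for each v∈V. Each of the four sets {w_h}, {s_v}, {e_h}, {n_v} is a clique and an interval of the order. The intervals occur in this cyclic order, and the order inside each is arbitrary. The only other edges are the following.

| Quadrant in Q(h,v) | NW | NE | SW | SE |
|---|---|---|---|---|
| Edge | w_h s_v | e_h s_v | w_h n_v | e_h n_v |

After a homeomorphism of D, we may assume that the four cliques are anchored in the interiors of the west, south, east and north sides, respectively.

A *placement* assigns a point of the plane to each element of H∪V so that, seen from the point of h, the point of v lies in an open quadrant belonging to Q(h,v).

**Lemma 7.** If a scheme has a placement, then G(Q) is representable. If it has a placement after one element is removed, then deleting either vertex of that element from G(Q) leaves a representable graph.

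*Proof.* Divide D into a 3×3 array of cells. Scale the placement into the central cell, and perturb it so that no two points share a coordinate.

From the point of h, draw horizontal segments to the west and east sides of the central cell, and assign them to w_h and e_h. Draw vertical segments for s_v and n_v in the same way. This realizes the edges w_h e_h and s_v n_v. By the table, every other intersection also corresponds to an edge.

Give each clique the middle cell along its side of D, and put its anchors on the outer side of that cell in the prescribed order. For each edge uu′ between consecutive cliques, draw an arc joining their two cells through the corner cell between them. Choose these arcs pairwise disjoint and avoiding ∂D and the central cell. Assign the appropriate closed half of each arc to u and the other half to u′.

Finally, for each vertex u, join the center of its clique's cell to its anchor and to the ends of its pieces on the boundary of that cell. The resulting connected sets have the required intersections, so (P) applies.

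For the second assertion, use the same construction, giving the vertex whose partner was deleted no segment in the central cell. ∎

### 4.2 Linear orders from a representation

A *crosscut* is a simple polygonal arc in D that meets ∂D exactly in its two ends.

**Lemma 8.** Let points α,β split ∂D into open arcs L and R. For i in a finite set I, let P_i be a crosscut consisting of an arc λ_i from L to a point m_i∈Ω, followed by an arc ρ_i from m_i to R. Suppose that λ_i∩ρ_j=∅ whenever i≠j. For i≠j, write i≺j if m_i lies on the same side of P_j as α. Then ≺ is a linear order.

*Proof.* Note that m_i∉P_j for i≠j. Let K be the union of all ρ_i and a closed subarc of R containing their boundary ends. Then K is connected, and λ_i∩K={m_i}.

Take a thin closed regular neighborhood M of K in D. It is a disk, possibly with holes, and it meets ∂D in one subarc of R. It meets λ_i in a short terminal segment q_i m_i, of which only q_i is on the boundary of M. We choose M so thin that this segment misses every P_j with j≠i.

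The outer boundary of M consists of its subarc of R and a crosscut γ separating K from L. Every λ_i must meet γ, and it can do so only at q_i. Hence P_i∩γ={q_i}.

Orient γ from its end nearer to α along R. For every j, its initial end is on the α-side of P_j and its final end is on the other side. Thus a point of γ is on the α-side of P_j exactly when it precedes q_j. Since m_i and q_i lie on the same side of P_j, we have i≺j exactly when q_i precedes q_j along γ. ∎

Fix a representation of G(Q). For h∈H, let m_h be the first point of w_h\*, starting from its anchor, that lies on e_h\*. The portions of these two curves from their anchors to m_h form a crosscut P_h. Define m_v and P_v similarly for v∈V.

For distinct h,h′∈H, write h<h′ if m_h is on the south side of P_{h′}. For distinct v,v′∈V, write v<v′ if m_v is on the west side of P_{v′}. By Lemma 8, these are linear orders on H and on V.

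Call J⊆H∪V *rising* if Q(h,v)⊆{SW,NE} for all h∈J∩H and v∈J∩V. Call it *falling* if all these sets are contained in {NW,SE}.

**Lemma 9.**

1. A rising set has a linear order ≺ that agrees with < on H and on V. It satisfies h≺v when Q(h,v)={NE}, and v≺h when Q(h,v)={SW}.
2. A falling set has a linear order ≺ that agrees with < on H and reverses < on V. It satisfies h≺v when Q(h,v)={NW}, and v≺h when Q(h,v)={SE}.

*Proof.* In a rising set there are no edges w_h s_v or e_h n_v. Apply Lemma 8 with α the southwest corner and β the northeast corner. The arcs λ are the portions of the w- and n-curves, and the arcs ρ are those of the e- and s-curves. The point α is south of every P_h and west of every P_v, so ≺ agrees with both orders.

If Q(h,v)={NE}, then w_h\* misses P_v. So m_h is west of P_v, and h≺v. If Q(h,v)={SW}, then s_v\* misses P_h. So m_v is south of P_h, and v≺h.

The second assertion follows by exchanging west and east. ∎

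### 4.3 Proof of Theorem 3

Let H={h₁,…,h_k} and V={v₁,…,v_k}, with indices modulo k. Put

Q(h_i,v_i)={NE}, Q(h_{i+1},v_i)={SW},

and Q(h,v)={SW,NE} for all other pairs. Let F_k=G(Q).

The whole scheme is rising. By Lemma 9, a representation would give h₁≺v₁≺h₂≺⋯≺v_k≺h₁, which is impossible.

Removing any element turns this cyclic sequence into a linear one. Putting the remaining elements along the line y=x in that order gives a placement. By Lemma 7, deleting any vertex of F_k leaves a representable graph.

Cut the cyclic order so that the cliques appear in the order s, e, n, w. An occurrence of P_abc must use one vertex from each clique, so it has the form s_v, e_h, n_v, w_h. It requires both s_v e_h and n_v w_h to be non-edges. But Q(h,v) contains NE or SW, so one of them is an edge.

Finally, the first four vertices of any co-hole would form P_abc. Hence F_k has no co-hole. ∎

### 4.4 Proof of Theorem 2

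**Membership in NP.** The *weak realizability* problem asks whether a given graph has a drawing in the plane in which only specified pairs of edges may cross. Schaefer, Sedgwick and Štefankovič [5] proved that it is in NP.

Given G with cyclic order v₁,…,v_n, where n≥2, form a wheel with rim v₁,z₁,…,v_n,z_n, using new vertices z_i and a new hub. For each edge uv of G, add a path of length two from u to v. Its edge at u *belongs to* u, and its other edge belongs to v. Allow two edges to cross exactly when they belong to equal or adjacent vertices of G. Wheel edges may not be crossed.

A representation yields such a drawing: route the new edges in small neighborhoods of the curves. Conversely, in such a drawing the wheel has its unique embedding on the sphere. Distinct vertices v_i share only the face bounded by the rim, so all added paths lie in that face. Apply (P) to the sets formed by each v_i and the edges belonging to it. Thus representability is in NP.

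**The reduction.** We reduce from 3-SAT with three distinct variables in each clause. Number the variables and the clauses. For an occurrence o of a literal, let i(o) be its variable and j(o) its clause. Let next(o) be the cyclically next occurrence in the same clause. Two occurrences are *opposite* if their literals negate each other. Opposite occurrences lie in different clauses.

Construct a scheme as follows.

**(A)** For each occurrence o, add a_o,b_o to H and c_o,d_o to V. Put

Q(a_o,d_o)={NE}, Q(b_o,c_o)={SW}, Q(a_o,c_o)=Q(b_o,d_o)={SW,NE}.

**(B)** For each o, with o′=next(o), add a new element f to H.

- If i(o)<i(o′), put Q(f,d_o)={SW} and Q(f,c_{o′})={NE}.
- Otherwise, put Q(f,d_o)={NW} and Q(f,c_{o′})={SE}.

**(C)** For each ordered pair (o,o′) of opposite occurrences, add a new element g to V.

- If j(o)<j(o′), put Q(b_o,g)={NE} and Q(a_{o′},g)={SW}.
- Otherwise, put Q(b_o,g)={NW} and Q(a_{o′},g)={SE}.

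Every remaining pair is allowed all four quadrants. The graph G(Q) can be built in polynomial time.

**A representation gives a satisfying assignment.** Each quadruple in (A) is rising, and each triple in (B) or (C) is rising or falling. Lemma 9 gives:

1. If b_o<a_o, then c_o≺b_o≺a_o≺d_o, and hence c_o<d_o.
2. For every o, d_o<c_{next(o)}.
3. For opposite o and o′, b_o<a_{o′}.

Call o *selected* if a_o<b_o. Two opposite occurrences cannot both be selected, since statement 3 would give a_o<b_o<a_{o′}<b_{o′}<a_o. Every clause has a selected occurrence, since otherwise statements 1 and 2 give a cycle in the order on V. Making all selected literals true satisfies the formula.

**A satisfying assignment gives a representation.** Select exactly one true occurrence in each clause. We construct a placement.

For an occurrence of variable i, assign y-coordinates as follows.

- If it is selected, give a,d,c,b the heights 20i+3, 20i+4, 20i+5, 20i+6.
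- Otherwise, give c,b,a,d the heights 20i+1, 20i+2, 20i+7, 20i+8.

In clause j, let o be the selected occurrence, o′=next(o) and o″=next(o′). Assign the x-coordinates 20j+1,…,20j+12 in the order

a_o, d_o, c_{o′}, b_{o′}, a_{o′}, d_{o′}, c_{o″}, b_{o″}, a_{o″}, d_{o″}, c_o, b_o.

The four points of each occurrence form a chain increasing in both coordinates, with a before d and c before b. So (A) holds.

For every o, the point d_o is west of c_{next(o)}, and it is the lower of the two exactly when i(o)<i(next(o)). Placing the corresponding f at their midpoint satisfies (B).

Opposite occurrences o,o′ are not both selected, so b_o is below a_{o′}. It is west of a_{o′} exactly when j(o)<j(o′). Placing the corresponding g at their midpoint satisfies (C).

A small perturbation makes all coordinates distinct and gives a placement. By Lemma 7, G(Q) is representable. ∎

## 5. Proof of Theorem 4

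We reduce from Monotone Not-All-Equal 3-SAT, which is NP-complete [6]. Each clause consists of three distinct variables, which must not all receive the same truth value.

Let the variables be 1,…,n, each occurring at least once, and let there be m clauses. Number the occurrences 1,…,3m so that clause j has occurrences 3j−2, 3j−1, 3j. Define i(o) and next(o) as before.

### 5.1 The graph

For all variables i, occurrences o and signs σ∈{+,−}, take

- red vertices r_o^σ, d_o^σ, T_o^σ, and one further red vertex p;
- blue vertices b_o^σ, c_o^σ, t_o^σ, R_i^σ, U_o, and one further blue vertex q.

Write U_o^+=U_o and U_o^−=U_{next(o)}. The edges are as follows.

1. For all o and σ, include the paths R_{i(o)}^σ – r_o^σ – b_o^σ – T_o^σ and U_o^σ – d_o^σ – c_o^σ – T_o^σ, and the edge T_o^σ t_o^σ.
2. Join q to all r- and d-vertices. Join p to all b-, c- and t-vertices.
3. For all signs σ,τ, include
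   - r_o^σ c_{o′}^τ if o′≤o;
   - r_o^σ b_{o′}^τ if o′<o and i(o)≤i(o′);
   - d_o^σ c_{o′}^τ if o′<o and both lie in the same clause.

This graph G is bipartite and has polynomial size. It suffices to show that any outer-string representation gives a solution of the formula, and that any solution gives an outer-1-string representation.

### 5.2 From a representation to a solution

The set consisting of q and all r-, d-, R- and U-vertices is connected. So is the set consisting of p and all t- and T-vertices. No edge joins the two sets. By (J), we can cut the anchor order into a linear order < in which the first set precedes the second.

For each o, no edge joins the two R–T paths in item 1. The same is true of the two U–T paths. Applying (J) twice gives

R_{i(o)}^+ < R_{i(o)}^− ⇔ T_o^− < T_o^+ ⇔ U_o < U_{next(o)}.

Make variable i true exactly when R_i^+<R_i^−. If the three variables of a clause had the same value, its three U-vertices would form a cycle in a linear order. So this assignment is a solution.

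### 5.3 From a solution to an outer-1-string representation

For a true variable and its occurrences, rename the signs +,− as 1,2. For a false variable and its occurrences, rename them as 2,1. We draw in a large rectangle with lower left corner (0,0). Put X_o=10o.

The curves t_o^1, b_o^1, c_o^1, c_o^2, b_o^2, t_o^2 start vertically from the bottom side, at

x = X_o+1, X_o+2, X_o+3, X_o+5, X_o+6, X_o+7,

respectively. The t-curves end at height 3. The r- and d-curves start horizontally from the left side.

**Variables.** Put y_i=10mi and δ_o=3m+1−o. For i=i(o):

- r_o^1 runs at height y_i−δ_o to x=X_o+5.5;
- r_o^2 runs at height y_i+δ_o to x=X_o+6.5;
- b_o^1 ends at height y_i+δ_o−½;
- b_o^2 ends at height y_i+δ_o+½.

All c-curves continue above all these heights.

Then r_o^σ crosses b_o^τ exactly when σ=τ, and it crosses c_{o′}^τ exactly when o′≤o. It does not reach b_{o′}^τ for o′>o. For o′<o, it crosses b_{o′}^τ exactly when i(o)≤i(o′). In the case of equal variables, this uses δ_o≤δ_{o′}−1. These are the required adjacencies.

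**Clauses.** For clause j, measure heights from 10m(n+1)+20j. All heights used below lie strictly between 0 and 20. Index the clause's occurrences by k=1,2,3 from left to right, and write X_k, c_k, d_k, U_k accordingly.

The three variables do not all have the same value. Hence the three U-vertices can be linearly ordered, from lowest to highest, with U_k^1 below U_k^2 for each k. The lowest is adjacent to two d^1-vertices, and the highest to two d^2-vertices. The middle one is adjacent to one d^1-vertex and one d^2-vertex, say d_s^2.

Draw the curves as follows.

- Each d_k^1 is horizontal and ends at x=X_k+4. Use heights 1 and 2 for the neighbors of the lowest U-vertex, and height 3 for the remaining one.
- For k≤s, put η_k=20−k if k<s, and η_s=8. The curve d_k^2 runs at height η_k to x=X_k+6. The curves c_k^1 and c_k^2 end at heights η_k−½ and η_k+½.
- For k>s, the curve d_k^2 is the polygonal path

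  (0,10+k), (X_k,10+k), (X_k,8−k), (X_s,8−k).

  The curve c_k^1 ends at height 7. The curve c_k^2 rises to height 9 and then runs left to x=X_k−1.

The d-curves are pairwise disjoint. In particular, if two of them bend, then d_3^2 goes around d_2^2. The c-curves are also pairwise disjoint.

Each straight d_k^σ crosses, once each, both curves c_l for every l<k and the curve c_k^σ. It crosses no other c-curve of the clause. For a bent d_k^2, the crossings with these curves are exactly the following:

- its first segment crosses both curves c_l for l<s;
- its vertical segment crosses c_k^2;
- its last segment crosses both curves c_l for s≤l<k.

So each required pair crosses exactly once. The c-curves of earlier clauses, and all b- and t-curves, end below this clause's heights. The c-curves of later clauses lie to the right of its d-curves.

**Remaining vertices.** The neighbors of each R- or U-vertex are consecutive among the r- and d-curves at the left side, where these curves have distinct integer heights. Start its curve on the left side, ¼ below its lowest neighbor. Go right to x=1, then up to ¼ above its highest neighbor.

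Likewise, start each T-curve on the bottom side, ¼ to the left of its three neighbors. Go up to height 1, then right to ¼ beyond them.

The curve q goes from (0,5) to (2,5), then up across all r- and d-curves. The curve p goes from (5,0) to (5,2), then right across all b-, c- and t-curves.

Each of these curves crosses exactly its neighbors, once each. We have obtained an outer-1-string representation of G. ∎
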